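# Semisimple deformation quantization modules on abelian varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper transposes the decomposition theorem from $\mathscr D$-modules to modules over a deformation quantization. Kashiwara and Schapira [KS] proved that good DQ-kernels can be composed, with theorems of finiteness and duality, and that holonomic DQ-modules on a symplectic manifold have perverse solution complexes. We show that composition also preserves semisimplicity when the manifolds are abelian varieties whose symplectic form is compatible with a polarization. The supports may have arbitrary singularities, and no regularity is assumed.

For $\mathscr D$-modules, Kashiwara [Ka] conjectured that the decomposition and hard Lefschetz theorems of [BBD, Sai] hold for all semisimple holonomic modules. After the work of Simpson [Si] and Sabbah [Sab], this was proved by Mochizuki [Mo] by means of harmonic metrics on the base manifold. A compact symplectic manifold has no such base. Moreover, solution complexes of DQ-modules include sheaves of vanishing cycles [GS], which need not be semisimple, so Mochizuki's theorem does not apply to them. The closest results known to us concern modules along smooth Lagrangian submanifolds with clean intersections; see Mladenov [Ml].

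Call an abelian variety *hyperkähler* if it is given a flat hyperkähler metric with rational Kähler class, and endow it with the Moyal product. Let $X_1,X_2,X_3$ be such varieties, and let $\mathscr K_i$ be a semisimple good holonomic module on $X_i\times X_{i+1}^a$ for $i=1,2$. Our main result, Theorem 6.1, states that:

- the convolution $\mathscr K_1\circ\mathscr K_2$ is the direct sum of its shifted cohomology modules;
- these modules are holonomic and semisimple;
- the polarization of $X_2$ satisfies the relative hard Lefschetz theorem.

In particular, hard Lefschetz holds for the Ext groups between any two semisimple good holonomic modules. The question remains open on a general symplectic manifold, and our proof uses both the flat structure and the rationality of the Kähler class.

The proof turns holonomic modules into vector bundles on non-algebraic complex tori. **Section 1** fixes the notation. **Section 2** shows that the Fourier–Mukai transform of a large twist of a stable sheaf is slope stable. Results of this kind go back to [EL, HP] for curves and [Yo] for abelian surfaces. We need one in every dimension and include a proof.

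**Section 3** studies bundles on a formal twistor family of tori. It makes Verbitsky's theory of hyperholomorphic bundles [Ve] available over $\mathbb C((\hbar))$.

In **Section 4** we construct a kernel relating a twisted Moyal algebra to this twistor family. It is a variant of the deformed Poincaré bundle of [BBP]. The twist is canonically trivial along every Lagrangian subvariety, so it does not affect holonomic modules. The expectation that Lagrangian objects are dual to hyperholomorphic ones comes from [KW]; see [Kp] for the role of the twist and [Sc] for $\mathscr D$-modules on abelian varieties.

In **Section 5** we choose lattices by Langton's method [La] and show that the transform preserves semisimplicity. **Section 6** contains the main theorem and its complements.

## 1. Holonomic modules on abelian varieties

We set $R=\mathbb C[[\hbar]]$ and $K=\mathbb C((\hbar))$, and otherwise follow [KS]. Statement numbers refer to its arXiv version of March 2010.

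Let $V=\mathbb C^{2n}$ and let $\epsilon$ be a real skew-symmetric matrix with $\epsilon^2=-1$. Set
$$H(u,v)=\sum u_i\bar v_i,\qquad \sigma(u,v)=\sum\epsilon_{il}u_iv_l,\qquad jv=\epsilon\bar v .$$
The operators $\sqrt{-1}$ and $j$ generate an action of the quaternions on $V$, hence an action of $SU(2)$ on the cohomology of any torus covered by $V$.

**Definition 1.1.** A *hyperkähler abelian variety* is a torus $X=V/\Gamma$ with $\operatorname{Im}H(\Gamma,\Gamma)\subset\mathbb Q$. We denote by $\eta_X\in H^2(X;\mathbb Q)$ the class of $\operatorname{Im}H$, and by $\mathscr A_X$ the algebra $\mathscr O_X[[\hbar]]$ with the star product $\exp(-\frac\hbar2\sum\epsilon_{il}\,\partial_i\otimes\partial_l)$.

Every polarized abelian variety of even dimension has such a structure. On an abelian surface, every symplectic form arises in this way up to a constant. The class is closed under products and under $X\mapsto X^a$, which replaces $\epsilon$ by $-\epsilon$. We allow $n=0$, in which case the constructions below are trivial.

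Let $\mathrm{Hol}(X)$ be the abelian category of good holonomic $\mathscr A_X^{\rm loc}$-modules. Its objects have finite length. An object is *irreducible* if it is nonzero and has no proper nonzero subobject, and *semisimple* if it is a direct sum of irreducible objects.

We use the following facts from [KS].

- The functor $\operatorname{gr}=\mathbb C\otimes^{\rm L}_R\bullet$ commutes with convolution. If $\mathscr M\in{\rm D^b_{coh}}$ and $\operatorname{gr}\mathscr M$ is a sheaf in degree $0$, then $\mathscr M$ is a module without $\hbar$-torsion. It is locally free if $\operatorname{gr}\mathscr M$ is (1.2.17, 1.4.5, 3.1.4).
- On compact manifolds, convolution is associative and preserves coherence and goodness (3.2.1, 3.2.4, 3.3.6).
- Coherent $\mathscr A^{\rm loc}$-modules have involutive support, and $\mathscr M\mapsto {\rm D}'\mathscr M[n]$ is a duality of $\mathrm{Hol}(X)$ (2.3.18, 7.2.2).

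Since $X$ is compact, ${\rm D^b_{coh}}(\mathscr A_X)\otimes_RK$ embeds fully faithfully in ${\rm D^b}(\mathscr A_X^{\rm loc})$.

For $\mathscr M$ on $X\times W$ and $\mathscr N$ on $W$, with projections $p$ and $q$, set
$$\langle\mathscr N,\mathscr M\rangle={\rm R}p_*{\rm R}\mathscr Hom_{q^{-1}\mathscr A_W}(q^{-1}\mathscr N,\mathscr M).$$
Let $\mathscr C$ be the canonical module of the diagonal of $W=X_2^a\times X_2$. By [KS, 2.5.7, 6.2.4],
$$\mathscr K_1\circ\mathscr K_2\simeq\langle\mathscr C,\mathscr K_1\underline\boxtimes\mathscr K_2\rangle[d_{X_2}].\tag{1.1}$$

## 2. Fourier–Mukai transform: stability

In this section $X$ is any abelian variety, of dimension $g$, and $L$ is very ample. Let $Y$ be the dual variety and $\mathscr P$ the Poincaré bundle. Let $\theta$ be the rational class on $Y$ with $\varphi_L^*\theta=c_1(L)$, so that $\theta^g/g!=1/\chi(L)$. Slopes on $Y$ are normalized by
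$$\mu(G)=\frac{c_1(G)\,\theta^{g-1}}{\operatorname{rk}G\cdot\theta^g}.$$

For a coherent sheaf $F$ on $X$, set $\chi_F(k)=\chi(F\otimes L^k)$ and $F_{k,y}=H^0(X;F\otimes L^k\otimes\mathscr P_y)$. Let $F^{(k)}$ be the direct image on $Y$ of $F\otimes L^k\otimes\mathscr P$. It is torsion free, with general fibre $F_{k,y}$. For $F$ in a bounded family and $k\gg0$, it is locally free and equals the derived direct image. By Riemann–Roch,
$$\operatorname{rk}F^{(k)}=\chi_F(k),\qquad\mu(F^{(k)})=-\frac{\chi_F'(k)}{g\,\chi_F(k)}.\tag{2.1}$$

**Proposition 2.1.** *Let $F$ be Gieseker stable of dimension $d\ge1$. Then $F^{(k)}$ is slope stable for $k\gg0$.*

We need three lemmas. The first uses the isogeny trick familiar from cohomological rank functions [JP]. Write $x_+=\max(x,0)$.

**Lemma 2.2.** *Let $G$ be torsion free on $Y$ with $\mu_{\max}(G)\le\mu$. For general $x\in X$,*
$$h^0(G\otimes\mathscr P_x)\le\operatorname{rk}G\cdot\mu_+^g/\chi(L).$$

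*Proof.* The Le Potier–Simpson estimate [HL, Th. 3.3.1] gives $h^0(G)\le\operatorname{rk}G\,(\mu+C)_+^g/\chi(L)$, where $C$ depends only on $(Y,\theta)$ and the rank. Apply it to $[m]^*G$, whose maximal slope is at most $m^2\mu$. We have $h^0([m]^*G)=\sum_{mx=0}h^0(G\otimes\mathscr P_x)$. Divide by $m^{2g}$, use semicontinuity and let $m\to\infty$. ∎

**Lemma 2.3.** *Let $F$ be coherent, $G\subset F^{(k)}$ and $\delta\ge1$. Let $y\in Y$ be general.*

(a) *If $\mu_{\min}(G)\ge\mu$, then $\dim\bigl(G_y\cdot H^0(L^\delta)\bigr)\le(1-\delta\mu)_+^g\operatorname{rk}G$.*

(b) *Suppose that $Q=F^{(k)}/G$ is torsion free and $\mu_{\max}(Q)\le\mu$. There is a subspace $U\subset F_{k-\delta,y}$ of codimension at most $(1+\delta\mu)_+^g\operatorname{rk}Q$ such that $U\cdot H^0(L^\delta\otimes\mathscr P_{z-y})\subset G_z$ for general $z$ and for $z=y$.*

*Proof.* The bundle $N=\mathscr O_X^{(\delta)}$ is semistable, of rank $\delta^g\chi(L)$ and slope $-1/\delta$. A general translate of $N$ is its tensor product with a general $\mathscr P_x$ [Mu].

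(a) Put $\tau(z)=y-z$. Multiplication of sections gives a morphism $G\otimes\tau^*N\to F_{k+\delta,y}\otimes\mathscr O_Y$. The span of its values contains $G_y\cdot H^0(L^\delta)$. The dual of this span embeds in $H^0(G^\vee\otimes\tau^*N^\vee)$. Apply Lemma 2.2.

(b) Put $\tau(z)=z-y$. Multiplication gives a linear map $F_{k-\delta,y}\to H^0(Q\otimes\tau^*N^\vee)$. Take its kernel for $U$ and apply Lemma 2.2. ∎

Let $T=\mathbb C[x_0,\dots,x_d]$, and let $M_a$ be the set of monomials of degree $a$.

**Lemma 2.4.** (a) *If $I\subset M_a$ and $|I|\le\binom{b+d}d$ with $b\le a$, then $|IM_1|\ge(1+\frac d{b+1})|I|$.*

(b) *For every $C$ there is $C'$ with the following property. If $a>C'$ and $J$ is a homogeneous ideal with $\dim(T/J)_a\le Ca^{d-1}$, then*
$$\dim(T/J)_{a+1}\le\Bigl(1+\frac{d-1}{a-C'}\Bigr)\dim(T/J)_a.$$

*Proof.* For $I\subset M_b$ we have
$$|IM_1|/|M_{b+1}|\ge|I|/|M_b|.\tag{2.2}$$
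Indeed, multiplying $x^\nu$ by $x_i$ with probability $(\nu_i+1)/(b+d+1)$ carries the uniform measure on $M_b$ to that on $M_{b+1}$.

By Macaulay's theorem [BH, §4.2], it suffices to treat lexicographic segments. In (a), the segment lies in $x_0^{a-b}M_b$, and (2.2) applies. In (b), its complement consists of all monomials with $x_0$-exponent less than some $b$, together with some of exponent $b$. The hypothesis bounds $b$. Apply (2.2) in the variables $x_1,\dots,x_d$ to each exponent $\le b$. ∎

*Proof of Proposition 2.1.* The letter $C$ denotes constants independent of $k$. Choose $x_0,\dots,x_d\in H^0(L)$ without common zero on $\operatorname{Supp}F$. They define a finite map $\pi$ from this support to $\mathbb P^d$. By boundedness, there is $c$ such that every $\pi_*(F\otimes\mathscr P_y)$ embeds in $\mathscr O(c)^m$, where $m$ is the multiplicity of $F$.

Put $E=F^{(k)}$ and $\mu=\mu_{\max}(E)$. Let $G\subset E$ be a nonzero saturated subsheaf of slope $\mu$. We must prove that $G=E$. The sheaf $G$ is semistable and $\mu_{\max}(E/G)\le\mu$. By (2.1) and Lemma 2.3(a),
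$$-\frac d{gk}-\frac C{k^2}\le\mu\le0.\tag{2.3}$$

(i) Let $B$ be a pure $d$-dimensional quotient of $F$, and suppose that the image $G'$ of $G$ in $B^{(k)}$ is nonzero. Then $\mu_{\min}(G')\ge\mu$. For $0\ne v\in G'_y$ we have $\dim(vT_k)\ge k^d/d!$, by purity. Lemma 2.3(a) with $\delta=k$ gives $\operatorname{rk}G'\ge c_1k^d$, where $c_1>0$ is independent of $B$ and $k$.

(ii) Apply Lemma 2.3(b) at a general point $y_0$, with $\delta=\lfloor\varepsilon k\rfloor$ and $0<\varepsilon<1/2$. The resulting space $U$ satisfies
$$\dim U\ge\chi_F(k-\delta)-\operatorname{rk}(E/G)\ge\operatorname{rk}G-C\varepsilon k^d.$$
Let $F'\subset F$ be the saturation of the subsheaf generated by $U$. For general $y$, multiplication by a general section embeds $U$ in $G_y\cap F'_{k,y}$. Hence the image of $G$ in $(F/F')^{(k)}$ has rank at most $C\varepsilon k^d$. Fix $\varepsilon$ with $C\varepsilon<c_1$. By (i), $G\subset F'^{(k)}$.

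(iii) We show that $F'$ stays in a bounded family. Fix a general $y$, put $\mathscr F'=\pi_*(F'\otimes\mathscr P_y)\subset\mathscr O(c)^m$, and let $m'$ be its rank. There is $l$, depending only on $F$ and $\pi$, such that $U\cdot H^0(L^l\otimes\mathscr P_{y-y_0})$ generates $\mathscr F'$ generically. The space $G_y$ contains the product of this space with $T_{\delta-l}$. It therefore surjects onto the $(\delta-l)$-jets of $\mathscr F'$ at a general point $o\in\mathbb P^d$.

In affine coordinates $u$ centred at $o$, the elements of $G_y$ are vectors of polynomials of degree $\le k+c$. Order the monomials by degree and then lexicographically. Let $W_\nu\subset\mathscr F'(o)$ be the space of coefficients of $u^\nu$ in the elements of $G_y$ having no lower term. For $1\le\alpha\le m'$ put
$$I_\alpha=\{\nu:\dim W_\nu\ge\alpha\}.$$
Then $\operatorname{rk}G=\sum|I_\alpha|$, and each $I_\alpha$ contains all $\nu$ with $|\nu|\le\delta-l$. Regard $I_\alpha$ as a subset of $M_{k+c}$. The corresponding set for $G_yT_1$ contains $I_\alpha M_1$.

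Let $b_\alpha\le k+c$ be the least integer with $|I_\alpha|\le\binom{b_\alpha+d}d$. Lemmas 2.4(a) and 2.3(a) give
$$\sum_\alpha|I_\alpha|\Bigl(1+\frac d{b_\alpha+1}\Bigr)\le(1-\mu)^g\sum_\alpha|I_\alpha|.\tag{2.4}$$
By (2.3), the nonnegative numbers $|I_\alpha|\bigl(\frac1{b_\alpha+1}-\frac1{k+c+1}\bigr)$ have sum at most $Ck^{d-2}$. Since $|I_\alpha|\ge k^d/C$, this forces $b_\alpha\ge k-C$. Using also $b_\alpha\le k+c$ in (2.4), we get
$$\operatorname{rk}G\ge m'\frac{(k-C)^d}{d!},\qquad\mu\le-\frac d{gk}+\frac C{k^2}.\tag{2.5}$$

The Harder–Narasimhan factors of $\mathscr F'$ have ranks $r_i$ and slopes $\mu_i\le c$. The Le Potier–Simpson estimate gives
$$\operatorname{rk}G\le h^0(\mathscr F'(k))\le\sum r_i(k+\mu_i+C)_+^d/d!.$$
By (2.5), all $\mu_i\ge-C$. As $F'$ is saturated in $F$, Grothendieck's lemma [HL, 1.7.9] shows that it belongs to a bounded family independent of $k$.

(iv) Let $\rho$ be the rank of the torsion free sheaf $F'^{(k)}/G$. By (iii), $\rho\le Ck^{d-1}$. Suppose that $\rho>0$. Lemma 2.3(b) with $\delta=1$, together with (2.5), gives $U'\subset F'_{k-1,y}$ with $U'T_1\subset G_y$ and of codimension at most $(1-d/k+C/k^2)\rho$.

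Let $W$ be the quotient of the graded $T$-module $\bigoplus_{a\ge0}F'_{a,y}$ by $TU'$. By boundedness, it has at most $C$ generators, of degrees at most $C$. Filter it by cyclic modules and apply Lemma 2.4(b). For large $k$ we obtain the contradiction
$$\rho\le\dim W_k\le\Bigl(1+\frac{d-1}k+\frac C{k^2}\Bigr)\Bigl(1-\frac dk+\frac C{k^2}\Bigr)\rho<\rho.$$
Hence $G=F'^{(k)}$.

(v) Suppose that $F'\neq F$. By stability, the rational function $\chi_{F'}/\chi_F$ tends to $m'/m$ strictly from below. Only finitely many such functions occur, so its derivative at $k$ is positive for large $k$. Then (2.1) gives $\mu(G)<\mu(E)$, which is impossible. ∎

## 3. Bundles on twistor families

We return to a hyperkähler abelian variety $X=V/\Gamma$. Fix a positive integer $\nu$ such that $\nu\operatorname{Im}H(\Gamma,\Gamma)\subset4\mathbb Z$ and the line bundle $L$ with Appell–Humbert data $(\nu H,1)$ is very ample. For an integer $k\ge1$, set
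$$a=\pi\nu k,\qquad\Gamma'=\{\lambda\in V:\nu k\operatorname{Im}H(\lambda,\Gamma)\subset\mathbb Z\},\qquad\alpha(\lambda,\lambda')=e^{-\frac{ia}2\operatorname{Im}H(\lambda,\lambda')}.$$
When several varieties occur, we use the same $\nu$ and $k$ for all of them. For $t\in\mathbb C$ put
$$X_t=V/(1+tj)\Gamma,\qquad Y_t=V/(1+tj)\Gamma'.$$
These are twistor families, and $Y=Y_0$ is the dual of $X$.

A *twisted sheaf* on $Y_t$ is a sheaf on $V$ with operators $T'_\lambda$ covering the translations by $\lambda+tj\lambda$, such that $T'_\lambda T'_{\lambda'}=\alpha(\lambda,\lambda')T'_{\lambda+\lambda'}$. Its pull-back to the finite Galois cover $X_t$ is an ordinary sheaf. Chern classes and degrees are computed there.

A bundle is *hyperholomorphic* if it has a Hermitian metric with $SU(2)$-invariant curvature. It is then polystable of degree $0$. Conversely, a stable bundle with $SU(2)$-invariant $c_1$ and $c_2$ is hyperholomorphic [Ve, Th. 2.3, 2.5]. The connection is the Hermite–Einstein one and is therefore unique. So a twisted bundle is hyperholomorphic as soon as its pull-back to $X_t$ is.

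For a real cohomology class, being of type $(p,p)$ on $X_t$ is a polynomial condition on $t$. It holds either for finitely many $t$ or for all $t$, and in the second case the class is $SU(2)$-invariant. Thus, for $t$ outside a countable set, all sheaves on $X_t$ have invariant Chern classes, and in particular degree $0$.

### Formal bundles and their models

The substitution $t=a\hbar$ turns twisted sheaves on the family into modules over a DQ-algebroid $\mathscr B_Y$, whose local algebras are commutative. Put $R_e=\mathbb C[[\hbar^{1/e}]]$, with fraction field $K_e$, and
$$\mathcal D_e={\rm D^b_{coh}}(\mathscr B_Y\otimes_RR_e)\otimes_{R_e}K_e.$$
A *formal bundle over $R_e$* is a locally free $\mathscr B_Y\otimes R_e$-module $E$ of finite rank. Its reduction modulo $\hbar^{1/e}$ is denoted by $E_0$.

A *model* is a reduced irreducible analytic germ $(S,0)$ with a function $t$ and an injective local homomorphism $O=\mathscr O_{S,0}\to R_e$ sending $t$ to $a\hbar$. A perfect complex $\mathscr E$ of twisted sheaves on the induced family $Y_S$ has fibres $\mathscr E_s$, and a completion $\widehat{\mathscr E}$ over $R_e$.

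**Lemma 3.1.** (a) *Any finite set of formal bundles is obtained by completion from bundles over a model. One may enlarge a model so that $O$ contains any given finite subset of $R_e$.*

(b) *For perfect complexes over a model, $\operatorname{Hom}(\mathscr E,\mathscr E')$ is a finite $O$-module. Its tensor product with $K_e$ is $\operatorname{Hom}_{\mathcal D_e}(\widehat{\mathscr E},\widehat{\mathscr E}')$, and its fibre at a general $s$ is $\operatorname{Hom}(\mathscr E_s,\mathscr E'_s)$.*

(c) *The reduction of a formal bundle has degree $0$.*

*Proof.* (a) Kuranishi's construction gives a convergent, formally versal deformation of $E_0$ over the family $Y_t$. It involves only the Dolbeault complex of the untwisted bundle $\mathscr End\,E_0$, so the twist does not affect it. The given formal bundles define a formal arc in the fibre product of their Kuranishi spaces over the $t$-line. The convergent functions vanishing on this arc form a prime ideal, which defines $S$. To enlarge the model, apply the same procedure to an arc in $S\times\mathbb C^N$.

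(b) By Grauert's theorem, ${\rm RHom}(\mathscr E,\mathscr E')$ is represented by a bounded complex of finite free $O$-modules, compatibly with base change. Apply this to the Artinian quotients of $R_e$ and pass to the limit. The first identification follows because $O\to K_e$ is flat. The second follows from generic freeness.

(c) The function $t$ is not constant on $S$. So $c_1(E_0)$ has type $(1,1)$ for infinitely many $t$, and is $SU(2)$-invariant. ∎

**Definition 3.2.** A formal bundle $E$ is *admissible* if every saturated subsheaf of $E_0$ of degree $\ge0$ is a subbundle of degree $0$. It is *irreducible* if it has no subbundle of intermediate rank after any extension $R_e\subset R_{e'}$.

**Proposition 3.3.** *If $\widehat{\mathscr E}$ is an admissible irreducible formal bundle, then $\mathscr E_s$ is hyperholomorphic for very general $s\in S$.*

*Proof.* (i) We show that $\mathscr E_s$ has no subsheaf of rank $r$ with $0<r<\operatorname{rk}\mathscr E$. Such a subsheaf gives an $\alpha^r$-twisted line bundle $N$ and a nonzero morphism $\psi:N\to\bigwedge^r\mathscr E_s$ satisfying the Plücker relations.

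For very general $s$, the class $c_1(N)$ is $SU(2)$-invariant. A connection with constant curvature then extends $N$ over the twistor family. The twisted line bundles with this Chern class are thus parametrized by the relative $\mathrm{Pic}^0$. Hence the triples $(s,N,[\psi])$ are parametrized by countably many analytic spaces proper over $S$. It suffices to show that none of these surjects onto $S$.

Suppose that one does. By Hironaka's flattening theorem [Hi], its strict transform is flat and surjective after blowing up $S$ along nowhere dense centres. The arc $O\to R_e$ lifts through these blow-ups because it is injective. A flat surjection has local finite flat multisections, so the arc lifts to the parameter space over some $R_{e'}$.

We obtain a formal twisted line bundle $N$ and a decomposable morphism $\psi:N\to\bigwedge^r\widehat{\mathscr E}\otimes R_{e'}$, with $\deg N_0=0$ and $\psi_0\ne0$. The latter defines a saturated subsheaf $G\subset\mathscr E_0$ of rank $r$ and a nonzero map $N_0\to\det G$. By admissibility, $G$ is a subbundle of degree $0$, so this map is an isomorphism. Thus $\psi$ vanishes nowhere and defines a subbundle over $R_{e'}$. This contradicts irreducibility.

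(ii) Pull $\mathscr E_s$ back to $X_t$ and choose a nonzero saturated subsheaf of minimal rank. It is stable and reflexive. By (i), its Galois translates span a subsheaf of full rank, which is the direct sum of some of them. All degrees vanish, so this reflexive subsheaf agrees with the bundle in codimension one, hence everywhere. The summands are stable bundles with invariant Chern classes, and Verbitsky's theorem applies. ∎

### Direct images

The next result combines [Ve, Th. 4.1, 4.2.A] with the usual argument for the Nahm transform (compare [BJ]).

**Proposition 3.4.** *Let $E$ be hyperholomorphic on a product $Z_1\times Z_2$ of flat hyperkähler tori, with $\dim Z_2=2m$, and let $p$ be the first projection. Assume that all ${\rm R}^ip_*E$ are locally free. Then they are hyperholomorphic, and $\bar\sigma\in H^2(Z_2;\mathscr O)$ induces isomorphisms*
$$\bar\sigma^{\,i}:{\rm R}^{m-i}p_*E\xrightarrow{\ \sim\ }{\rm R}^{m+i}p_*E.$$
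*Moreover ${\rm R}p_*E\simeq\bigoplus{\rm R}^ip_*E[-i]$.*

*Proof.* Along a fibre, with coordinates $w$, put
$$d=\sum d\bar w_i\wedge\nabla_{\bar w_i},\qquad d'=\sum\epsilon_{il}\,d\bar w_i\wedge\nabla_{w_l}.$$
After a constant change of frame, $d+\tau d'$ is the Dolbeault operator for the complex structure with coordinates $w+\tau jw$. Its square therefore vanishes for all $\tau$. If $\mathsf L$ is the wedge product with $\bar\sigma$, then $[\mathsf L,d^*]=-d'$ and $[\mathsf L,d'^*]=d$. It follows that the Laplacian $\square$ of $d$ commutes with $\mathsf L$, and that the Laplacian of $d+\tau d'$ is $(1+|\tau|^2)\square$.

By hypothesis, cohomology commutes with base change. So $\ker\square$ is a smooth Hermitian bundle on $Z_1$, and $\mathsf L$ gives the stated isomorphisms. Project the horizontal connection orthogonally onto $\ker\square$. For each $\tau$, the $(0,1)$-part of this unitary connection is the operator induced on fibre cohomology by the horizontal Dolbeault operator. It is thus integrable for every $\tau$, so the curvature is $SU(2)$-invariant. The splitting follows from Deligne's criterion [De]. ∎

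## 4. Fourier–Mukai transform: quantization

### The kernel

Set $t=a\hbar$ and
$$\beta(\gamma,\gamma')=\exp\bigl(\tfrac12a^2\hbar\,\overline{\sigma(\gamma,\gamma')}\bigr).$$
This cocycle defines a DQ-algebroid $\mathscr A_X^\beta$ with $\operatorname{gr}\mathscr A_X^\beta=\mathscr O_X$. Its modules are the $\mathscr A_V$-modules with operators $T_\gamma$ covering the translations, such that $T_\gamma T_{\gamma'}=\beta(\gamma,\gamma')T_{\gamma+\gamma'}$.

On $V\times V$, with coordinates $(z,w)$, use the Moyal product in $z$ and the commutative product in $w$. On the free right module of rank one, define
$$\begin{aligned}T_\gamma f&=e^{-a[H(z,\gamma)+H(w,\gamma)+\frac12H(\gamma,\gamma)]}\star f(z+\gamma,w)&&(\gamma\in\Gamma),\\ T'_\lambda f&=e^{-a[H(z,\lambda)+\frac12H(w,\lambda)+\frac14H(\lambda,\lambda)]}\star f(z,w+\lambda+tj\lambda)&&(\lambda\in\Gamma').\end{aligned}$$

**Lemma 4.1.** *We have*
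$$T_\gamma T_{\gamma'}=\beta(\gamma,\gamma')^{-1}T_{\gamma+\gamma'},\qquad T_\gamma T'_\lambda=T'_\lambda T_\gamma,\qquad T'_\lambda T'_{\lambda'}=\alpha(\lambda,\lambda')T'_{\lambda+\lambda'}.$$

*Proof.* Use $H(ju,v)=\sigma(\bar v,\bar u)$ and
$$e^{-aH(z,u)}\star e^{-aH(z,v)}=e^{-\frac12a^2\hbar\sigma(\bar u,\bar v)}e^{-aH(z,u+v)}.$$
The quotients $T_\gamma T_{\gamma'}/T_{\gamma+\gamma'}$, $\;T_\gamma T'_\lambda/T'_\lambda T_\gamma$ and $T'_\lambda T'_{\lambda'}/T'_{\lambda+\lambda'}$ are respectively the exponentials of
$$\begin{gathered}-ia\operatorname{Im}H(\gamma,\gamma')-\tfrac12a^2\hbar\,\sigma(\bar\gamma,\bar\gamma'),\\ 2ia\operatorname{Im}H(\lambda,\gamma)+(at-a^2\hbar)\,\sigma(\bar\gamma,\bar\lambda),\\ -\tfrac{ia}2\operatorname{Im}H(\lambda,\lambda')+\tfrac12(at-a^2\hbar)\,\sigma(\bar\lambda,\bar\lambda').\end{gathered}$$
The first terms of the first two lines lie in $2\pi i\mathbb Z$, and $at=a^2\hbar$. ∎

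We obtain a locally free kernel $\mathscr Q$ of rank one, and a functor
$$\Phi=\mathscr Q\circ\bullet\;:\;{\rm D^b_{coh}}(\mathscr A_X^\beta)\to{\rm D^b_{coh}}(\mathscr B_Y).$$
The factors of automorphy show that $\operatorname{gr}\mathscr Q=L^k\otimes\mathscr P\otimes\mathscr T$, where $\mathscr T$ is a twisted line bundle on $Y$ of class $\theta/2k$. Let $\Phi_0$ be the corresponding transform, so that $\operatorname{gr}\Phi=\Phi_0\operatorname{gr}$. For a given sheaf $F$ and $k\gg0$,
$$\Phi_0(F)=F^{(k)}\otimes\mathscr T,\qquad\mu(\Phi_0F)=\frac1{2k}-\frac{\chi'_F(k)}{2n\,\chi_F(k)}.\tag{4.1}$$

**Proposition 4.2.** *The functor $\Phi$ is an equivalence. For $\mathscr M$ on $X\times W$ and $\mathscr N$ on $W$, there is a functorial isomorphism $\Phi\langle\mathscr N,\mathscr M\rangle\simeq\langle\Phi\mathscr N,\Phi\mathscr M\rangle$.*

*Proof.* We argue as in [Pe]. Compose $\mathscr Q$ with its dual kernel, in either order. By Mukai's theorem [Mu], the graded object is a shifted line bundle on the diagonal. Both compositions are therefore bi-invertible [KS, 2.4.1], and $\Phi$ is an equivalence.

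The kernel of a product is the external product of the kernels. So $\Phi$ intertwines the functors $\bullet\,\underline\boxtimes\,\mathscr N$ and $\bullet\,\underline\boxtimes\,\Phi\mathscr N$. Hence it intertwines their right adjoints. ∎

### Modules with isotropic support

Let $\Lambda\subset X$ be a closed isotropic analytic subset and $\widetilde\Lambda$ its preimage in $V$. By Whitney's condition (a), $\sigma$ vanishes on every subanalytic chain in $\Lambda$. Integrating $\sigma(z,dz)$ along subanalytic paths thus gives local continuous primitives $f$ on $\widetilde\Lambda$, unique up to constants. Such primitives are also used in [DK].

The functions $\exp(\frac12a^2\hbar\bar f)$ span a local system $\mathfrak E_\Lambda$ of rank one over $R$. It is preserved by the operators
$$u(z)\longmapsto\exp\bigl(-\tfrac12a^2\hbar\,\overline{\sigma(\gamma,z)}\bigr)\,u(z+\gamma),$$
whose cocycle is $\beta$. Therefore $\mathscr M\mapsto\mathscr M^\beta=\mathscr M\otimes_R\mathfrak E_\Lambda$ is an equivalence between $\mathscr A_X$-modules and $\mathscr A^\beta_X$-modules supported by $\Lambda$. It extends to complexes and does not change $\operatorname{gr}$. We set
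$$\Psi(\mathscr M)=\Phi(\mathscr M^\beta).$$

Suppose that $\mathscr M$ on $X\times W$ and $\mathscr N$ on $W$ have isotropic supports. Put $Z=\operatorname{Supp}\mathscr M\cap q^{-1}\operatorname{Supp}\mathscr N$. Then $p(Z)$ is isotropic. Over $Z$ we have an equality of equivariant sheaves of functions
$$\mathfrak E_{\operatorname{Supp}\mathscr M}=p^{-1}\mathfrak E_{p(Z)}\otimes q^{-1}\mathfrak E_{\operatorname{Supp}\mathscr N}.$$
The projection formula and Proposition 4.2 now give
$$\Psi\langle\mathscr N,\mathscr M\rangle\simeq\langle\Psi\mathscr N,\Psi\mathscr M\rangle.\tag{4.2}$$

Let $\zeta\in H^2(Y;\mathbb C)$ be the class of the form $\overline{\sigma(\lambda,\lambda')}$ on $\Gamma'$.

**Proposition 4.3.** *Let $\mathscr N$ have isotropic support. Then $\Psi$ carries the cup product $\eta_X:\mathscr N\to\mathscr N[2]$ to the cup product with $\frac t{2i}\zeta$. For $t\in\mathbb C$, the image of $\zeta$ in $H^2(Y_t;\mathscr O)$ is a nonzero multiple of $\bar\sigma$.*

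*Proof.* For a linear form $\ell(z)$, left multiplication by $\ell$ is an endomorphism of the free right module on $V\times V$. It satisfies
$$T_\gamma\,\ell\,T_\gamma^{-1}=\ell+\ell(\gamma-tj\gamma),\qquad T'_\lambda\,\ell\,T_\lambda'^{-1}=\ell-\ell(tj\lambda).$$
It therefore splits the self-extension of $\mathscr Q$ defined by the cocycle $(\gamma,\lambda)\mapsto\ell(\gamma-tj\gamma)-\ell(tj\lambda)$. In other words, the classes $\ell\circ(1-tj)\in H^1(X;R)$ and $\ell\circ tj\in H^1(Y;R)$ act in the same way on $\mathscr Q$.

Taking products, the same is true of
$$\sigma(\gamma-tj\gamma,\gamma'-tj\gamma')=(\sigma+2it\operatorname{Im}H+t^2\bar\sigma)(\gamma,\gamma')$$
and $\sigma(tj\lambda,tj\lambda')=t^2\zeta(\lambda,\lambda')$. The classes $\sigma$ and $\bar\sigma$ vanish on $\operatorname{Supp}\mathscr N$, so $2it\,\Psi(\eta_X)=t^2\zeta$. The first assertion, which is understood and will be used after tensoring with $K$, follows.

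Finally, $w=\lambda+tj\lambda$ gives $\bar\lambda=(1+|t|^2)^{-1}(\bar w-\bar t\epsilon w)$. So the $(0,2)$-part of $\zeta$ is $(1+|t|^2)^{-2}\bar\sigma$. ∎

## 5. Semistable lattices

**Lemma 5.1.** *Let $\mathscr M_0$ be a coherent $\mathscr A_X$-module without $\hbar$-torsion and with isotropic support. The Hilbert polynomial of $F=\operatorname{gr}\mathscr M_0$ is a multiple of $k^n$.*

*Proof.* For $k\gg0$, $\Psi(\mathscr M_0)$ is a formal bundle. Lemma 3.1(c) and (4.1) give $k\chi'_F(k)=n\chi_F(k)$. ∎

This is also a case of the vanishing theorem of Baranovsky and Ginzburg used in [MSY, §3].

**Proposition 5.2.** *Every $\mathscr M\in\mathrm{Hol}(X)$ has a lattice whose graded sheaf is Gieseker semistable.*

*Proof.* (i) Let $\mathscr M'$ be a lattice of the dual of $\mathscr M$, and put $\mathscr M_0=\mathscr Ext^n(\mathscr M',\mathscr A)$. The sheaves $\mathscr Ext^i_{\mathscr O}(\operatorname{gr}\mathscr M',\mathscr O)$ vanish for $i<n$. By [KS, 1.4.2], $\mathscr M_0$ has no $\hbar$-torsion and $\operatorname{gr}\mathscr M_0$ embeds in $\mathscr Ext^n_{\mathscr O}(\operatorname{gr}\mathscr M',\mathscr O)$. Thus $\mathscr M_0$ is a lattice of $\mathscr M$ with pure graded sheaf.

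(ii) Suppose that $F_i=\operatorname{gr}\mathscr M_i$ is pure and not semistable. Let $B_i$ be its maximal destabilizing subsheaf, and put $G_i=F_i/B_i$ and $\mathscr M_{i+1}=\ker(\mathscr M_i\to G_i)$. There is an exact sequence
$$0\to G_i\to F_{i+1}\to B_i\to0.$$
So $F_{i+1}$ is pure. The reduced Hilbert polynomial of $B_{i+1}$ is at most that of $B_i$, with equality only if $B_{i+1}\to B_i$ is injective.

Suppose that the process never stops. The $F_i$ form a bounded family [HL, 3.3.7], so only finitely many Harder–Narasimhan types occur. After renumbering, all the maps $B_{i+1}\to B_i$ are isomorphisms, and hence so are the maps $\hbar:G_i\to G_{i+1}$.

The first isomorphisms give $\mathscr M_{i+1}=\mathscr M_{i+2}+\hbar\mathscr M_i$, whence $\mathscr M_i=\mathscr M_{i+1}+\hbar^i\mathscr M_0$. By [KS, 1.2.14], the module $\varprojlim\mathscr M_0/\mathscr M_i$ is coherent, and its reduction modulo $\hbar^i$ is $\mathscr M_0/\mathscr M_i$. By the second isomorphisms it has no $\hbar$-torsion. Its graded sheaf is $G_0$. By Lemma 5.1, $G_0$ and $F_0$ have the same reduced Hilbert polynomial, a contradiction. ∎

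**Proposition 5.3.** *Let $\mathscr M\in\mathrm{Hol}(X)$ be semisimple. For every $k\gg0$ there is $e$ such that $\Psi(\mathscr M)$ is isomorphic in $\mathcal D_e$ to a direct sum of admissible irreducible formal bundles.*

*Proof.* Choose a lattice $\mathscr M_0$ as in Proposition 5.2, and let $F_i$ be the stable factors of $\operatorname{gr}\mathscr M_0$. For $k\gg0$, $E=\Psi(\mathscr M_0)$ is a formal bundle. By Proposition 2.1, Lemma 5.1 and (4.1), $E_0$ is an iterated extension of the stable bundles $\Phi_0(F_i)$, which have degree $0$.

(i) Let $E'$ be any iterated extension of these bundles, and let $G\subset E'$ be saturated of degree $\ge0$. We claim that $G$ and $E'/G$ are again such extensions.

Argue by induction on the length, and let $E_1\subset E'$ be the first stable subbundle. For degree reasons, $G\cap E_1$ is zero or has full rank in $E_1$. In the second case $E_1\subset G$, and we pass to $E'/E_1$. In the first case $G$ embeds in $E'/E_1$. It agrees with its saturation in codimension one, hence everywhere because it is reflexive. The claim follows by induction. In particular, $E$ is admissible.

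(ii) Let $G\subset E\otimes R_e$ be a subbundle. We show that it is a direct summand in $\mathcal D_e$. Restricting scalars to $R$ gives an exact sequence of formal bundles
$$0\to G\to E^{\oplus e}\to G''\to0.$$
By Lemma 3.1(c) and (i), $\Phi_0^{-1}$ sends $\operatorname{gr}G$ and $\operatorname{gr}G''$ to sheaves in degree $0$. Hence $\Phi^{-1}(G)$ is a submodule of $(\mathscr M_0^\beta)^{\oplus e}$.

Since $\mathscr M$ is semisimple, there is a $\mathscr B_Y$-linear map $\rho:E^{\oplus e}\to G$ whose restriction to $G$ is $\hbar^N$. Put $u=\hbar^{1/e}$. The map $\sum_{i=0}^{e-1}u^{e-i}\rho u^i$ is $R_e$-linear and restricts to $e\hbar^{N+1}$ on $G$.

(iii) Among all $e$, choose a flag of subbundles of $E\otimes R_e$ of maximal length. Its successive quotients are irreducible. They are admissible by (i) and Lemma 3.1(c). By (ii), the flag splits in $\mathcal D_e$. ∎

## 6. Main theorem

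**Theorem 6.1.** *Let $X_1,X_2,X_3$ be hyperkähler abelian varieties, and let $\mathscr K_i\in\mathrm{Hol}(X_i\times X_{i+1}^a)$ be semisimple for $i=1,2$. Set $\mathscr K=\mathscr K_1\circ\mathscr K_2$. Then:*

(a) $\mathscr K\simeq\bigoplus_iH^i(\mathscr K)[-i]$;

(b) *each $H^i(\mathscr K)$ is a semisimple object of $\mathrm{Hol}(X_1\times X_3^a)$;*

(c) *the cup product $\eta_{X_2}^{\,i}:H^{-i}(\mathscr K)\to H^i(\mathscr K)$ is an isomorphism for all $i\ge0$.*

*Proof.* Put $X=X_1\times X_3^a$, $W=X_2^a\times X_2$ and $m=d_{X_2}$.

(i) The complex $\mathscr K$ is good and has isotropic support, so its cohomology lies in $\mathrm{Hol}(X)$. Refine its truncation filtration to a tower
$$0=\mathscr K^0\to\mathscr K^1\to\dots\to\mathscr K^r=\mathscr K$$
with cones $\mathscr S_b[-i_b]$, where the $\mathscr S_b$ are irreducible and $i_1\le\dots\le i_r$. Statements (a) and (b) follow if all the connecting morphisms $\partial_b:\mathscr S_b[-i_b]\to\mathscr K^{b-1}[1]$ vanish.

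The module $\mathscr C^{\rm loc}$ of (1.1) is irreducible. Take $k$ so large that Proposition 5.3 applies to $\mathscr K_1$, $\mathscr K_2$ and $\mathscr C^{\rm loc}$, and that $\Psi$ sends chosen lattices of the $\mathscr S_b$ to formal bundles.

(ii) By Proposition 5.3 and Lemma 3.1(a), there are an integer $e$, a model $S$, and bundles $\mathscr E_1,\mathscr E_2,\mathscr E_\Delta,\mathscr G_b$ whose completions represent in $\mathcal D_e$ the transforms of $\mathscr K_1,\mathscr K_2,\mathscr C,\mathscr S_b$. We may take the first three to be direct sums of bundles with admissible irreducible completions. Set
$$\mathscr H=q^*\mathscr E_\Delta^\vee\otimes(\mathscr E_1\boxtimes\mathscr E_2).$$
This bundle is untwisted in the direction of $W$. By (1.1) and (4.2), $\Psi(\mathscr K)$ is the completion of ${\rm R}p_*\mathscr H[m]$. The class $\eta_W$ restricts to $2\eta_{X_2}$ on the diagonal. By Proposition 4.3, $\eta_{X_2}$ therefore acts on $\Psi(\mathscr K)$ as a multiple of $\zeta_W$ by an element of $K^\times$.

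By Lemma 3.1, after enlarging the model, any finite set of morphisms between completions is defined over the fraction field of $O$. Clear denominators and take cones successively. This gives a tower $\mathscr F^b$ over $S$, with cones $\mathscr G_b[-i_b]$, whose completion is isomorphic in $\mathcal D_e$ to the transform of the tower in (i). After a further enlargement, $\mathscr F^r\simeq{\rm R}p_*\mathscr H[m]$ over the fraction field of $O$. We fix this model.

(iii) Specialize at a very general $s\in S$ and pull back to $X_t$, keeping the same notation. By Proposition 3.3, $\mathscr H$ is hyperholomorphic. The sheaf $\mathscr R^i=H^i(\mathscr F^r)$ is an iterated extension of the bundles $\mathscr G_b$ with $i_b=i$, so it is locally free. Proposition 3.4 now shows that the $\mathscr R^i$ are polystable of degree $0$, that
$$\mathscr F^r\simeq\bigoplus\mathscr R^i[-i],\tag{6.1}$$
and that $\zeta_W^{\,i}:\mathscr R^{-i}\to\mathscr R^i$ is an isomorphism.

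Fix $b$ and put $i=i_b$. The subbundles $H^i(\mathscr F^{b-1})\subset H^i(\mathscr F^b)$ of $\mathscr R^i$ have degree $0$, so they are direct summands. Hence $H^i(\mathscr F^b)\to\mathscr G_b$ has a section. By (6.1), this section lifts to a morphism $\mathscr G_b[-i]\to\mathscr F^r$.

The cone of $\mathscr F^b\to\mathscr F^r$ lies in degrees $\ge i$. The composite map from $\mathscr G_b[-i]$ to this cone is zero on $H^i$, and so is zero. Our morphism therefore factors through $\mathscr F^b$, and it splits $\mathscr F^b\to\mathscr G_b[-i]$. Thus the connecting morphisms vanish at $s$.

(iv) Pull-back by $X_t\to Y_t$ is faithful. By Lemma 3.1(b), the connecting morphisms vanish over the fraction field of $O$, hence in $\mathcal D_e$. Since $K\subset K_e$ is a field extension and $\Psi$ is fully faithful on objects with a given isotropic support, all $\partial_b$ vanish. This proves (a) and (b).

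Choose a splitting of the tower over the fraction field of $O$. Then $\zeta_W^{\,i}$ induces a morphism
$$\bigoplus_{i_b=-i}\mathscr G_b\to\bigoplus_{i_b=i}\mathscr G_b,$$
which is invertible at very general $s$ by (iii). Applying Lemma 3.1(b) to the identity of its cone shows that it is invertible in $\mathcal D_e$. Up to a scalar, it is the transform of the morphism in (c). This proves (c). ∎

**Corollary 6.2.** *Let $\mathscr M,\mathscr N\in\mathrm{Hol}(X)$ be semisimple, with $d_X=2n$. For all $i\ge0$,*
$$\eta_X^{\,i}:\operatorname{Ext}^{n-i}_{\mathscr A_X^{\rm loc}}(\mathscr M,\mathscr N)\xrightarrow{\ \sim\ }\operatorname{Ext}^{n+i}_{\mathscr A_X^{\rm loc}}(\mathscr M,\mathscr N).$$

*Proof.* Take $X_1=X_3={\rm pt}$, $\mathscr K_1={\rm D}'\mathscr M[n]$ and $\mathscr K_2=\mathscr N$. ∎

### Other ample classes

**Corollary 6.3.** *Assume that $\operatorname{End}(X_2)\otimes\mathbb Q$ is stable under adjunction with respect to $\sigma$. Then Theorem 6.1(c) holds for every ample class on $X_2$.*

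The hypothesis holds, for example, for an even power of any elliptic curve with the standard symplectic form.

*Proof.* The forms $f^*H$, for $f\in\operatorname{End}(X_2)\otimes\mathbb Q$, are dense in the nef cone, and positive rationals are sums of squares. So a multiple of the given class has the form $H+2f^*H$, with $f\in\operatorname{Hom}(X_2,X_2^r)\otimes\mathbb Q$.

On $\widetilde X=X_2\times X_2^r\times(X_2^a)^r$ use coordinates $(x,u,v)$, and put $s=(u+v)/2$ and $w=u-v$. If $f^\dagger$ is the $\sigma$-adjoint of $f$, the map
$$(x,s,w)\mapsto(x-f^\dagger w,\ s+fx-\tfrac12ff^\dagger w,\ w)$$
is rational and symplectic. Pulling back the product metric gives a new hyperkähler structure on $\widetilde X$ with the same star product. Its Hermitian form restricts to $H+2f^*H$ on $X_2$.

Take the external products of $\mathscr K_1$ and $\mathscr K_2$ with the canonical modules along $u=v$ and $u=-v$ respectively. They are semisimple, by Theorem 6.1 with a point as middle variety. The two subtori meet transversally in a finite nonempty set. So the new convolution is a sum of copies of $\mathscr K$, on each of which the new polarization acts through its restriction to $X_2$. Apply Theorem 6.1(c). ∎

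### Examples of irreducible modules

The transform also produces modules to which the theorem applies.

**Proposition 6.4.** *Let $F$ be a Gieseker stable sheaf on $X$ with Lagrangian support and $\operatorname{ch}(F)\in H^{2n}(X;\mathbb Q)$. Then $F$ is the graded sheaf of a lattice in an irreducible object of $\mathrm{Hol}(X)$.*

*Proof.* For $k\gg0$ the bundle $\Phi_0(F)$ is stable. By Riemann–Roch, its Chern character is the integral, over the cycle of $F$, of $\exp\omega_\ell$ against a volume form. Here $\ell$ is the tangent space, $p_\ell$ is the orthogonal projection onto it, and $\omega_\ell$ is the constant form associated with $\nu k(\frac12H-p_\ell^*H)$. Since $\ell$ is Lagrangian, $j\ell=\ell^\perp$, so $\omega_\ell$ is $SU(2)$-invariant.

The pull-back of $\Phi_0(F)$ to $X$ is a sum of translates of one stable bundle. It is therefore hyperholomorphic. The connection extends $\Phi_0(F)$ over the twistor family, and completion gives a formal bundle $E$. Then $\operatorname{gr}\Phi^{-1}(E)=F$, so $\Phi^{-1}(E)=\mathscr M_0^\beta$ for a lattice $\mathscr M_0$ with graded sheaf $F$. By Lemma 5.1, a proper nonzero submodule of $\mathscr M_0^{\rm loc}$ would contradict the stability of $F$. ∎

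On an abelian surface this applies to every stable one-dimensional sheaf of Euler characteristic zero, whatever its support. By Theorem 6.1, external products and convolutions of these modules give semisimple modules in all even dimensions.
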